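# Sharp thresholds for higher-order unbiased estimation in discrete quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum Bhattacharyya bound of order $n$ is the least variance of an estimator whose bias vanishes to order $n$. Known criteria decide whether this variance is finite, but not whether it is small enough to be useful. We answer the second question for $m$ copies and $n=\alpha m$, for models whose states lie on an algebraic curve. There is a sharp threshold $\alpha_*$. Below it, all the constraints can be met at the quantum Cramér-Rao variance, up to $O(m^{-2})$. Above it, the variance becomes exponentially large, and we obtain the exact exponent from a single-copy quantity. For real noncommuting models whose threshold is not maximal, separable measurements have a strictly lower one. Collective measurements then have an exponential advantage, although only one parameter is estimated. We work out the case of a noisy Mach-Zehnder interferometer explicitly.

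## I. Introduction

The precision of a quantum sensor is usually quoted through the quantum Cramér-Rao bound (QCRB) [1]. This bound constrains only the value and the slope of the bias at a working point, so an estimator that attains it can be strongly biased nearby. Bhattacharyya bounds [2] address this by also cancelling higher derivatives of the bias.

Quantum Bhattacharyya bounds (QBhB) were introduced by Tsuda [3] and placed in a general hierarchy by Gessner and Smerzi [4]. The latter observed that low orders approach the QCRB for many copies, that the hierarchy collapses for pure states, and that saturation typically needs joint measurements. Navarro, Ravell Rodríguez and Sanz [5] showed that the bound diverges exactly when no admissible estimator exists, and related the largest useful order to the dimension. Related existence questions are treated in Refs. [6,7], and Gaussian states in Ref. [8]. Many-copy expansions are known for bias corrections of fixed order [9] and for polynomial functionals of fixed degree [10,11]. These works do not determine how many constraints a given number of copies can support without loss of precision.

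In this work we let the order grow with the number of copies. We first sharpen the dimension count of Ref. [5]. Our main result gives the exact growth exponent of the QBhB and the threshold up to which the QCRB remains attainable. It includes classical distributions as the diagonal case. We then show that separable measurements have a lower threshold.

The proofs adapt tools from complex analysis. The main result is modeled on the Bernstein-Walsh theorem [12], which relates polynomial approximation to analytic continuation. The envelope we use, and the estimate of Lemma 2, come from the theory of partial Bergman kernels [13,14]. The extension argument in Lemma 1 is due to Bost [15].

Section II fixes the setting. Section III states the results and gives an example in closed form. Section IV treats the interferometer, and Sec. V concludes. The general proofs are in the appendices.

## II. Estimation theory

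### A. Bhattacharyya bound for many copies

Let $\rho_\theta$ be a real-analytic family of states on $\mathbb C^N$. The working point is $\theta=0$, with state $\rho$ and derivative $\rho'\ne0$. The symmetric logarithmic derivative $L$ solves $\rho'=(\rho L+L\rho)/2$, and $F_Q=\operatorname{Tr}\rho L^2$.

A POVM $\{\Pi_x\}$ on $m$ copies and an estimator $\tilde\Theta(x)$ define the Hermitian operator $X=\sum_x\tilde\Theta(x)\Pi_x$. The mean of the estimator is $f_X(\theta)=\operatorname{Tr}X\rho_\theta^{\otimes m}$. We say that it has *order* $n$ if $f_X(\theta)=\theta+O(\theta^{n+1})$.

Since $\sum_x(\tilde\Theta(x)-X)\Pi_x(\tilde\Theta(x)-X)\ge0$, the variance at the working point is at least $\operatorname{Tr}\rho^{\otimes m}X^2$. Measuring $X$ gives equality. The least variance at order $n$ is therefore

$$
B_{n,m}=\min\{\operatorname{Tr}\rho^{\otimes m}X^2:\ f_X(\theta)=\theta+O(\theta^{n+1})\},\tag{1}
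$$

with $B_{n,m}=\infty$ if no estimator exists. For full-rank $\rho$ this is the QBhB [4], and we adopt it as the definition for any rank. It is nondecreasing in $n$, and $B_{1,m}=1/(mF_Q)$.

### B. Symmetrized estimators

We will use quantum U-statistics [10]. Let $Y_1,\dots,Y_j$ be observables with $\operatorname{Tr}\rho Y_i=0$, and average $Y_1\otimes\dots\otimes Y_j$ over all placements on $j$ of the $m$ copies. The average has mean $\prod_i\operatorname{Tr}Y_i\rho_\theta$. Terms acting on different subsets of copies are uncorrelated in $\rho^{\otimes m}$, so its variance is at most

$$
\binom mj^{-1}\prod_i\operatorname{Tr}\rho Y_i^2.\tag{2}
$$

Averages with different $j$ are also uncorrelated.

Put $u=\operatorname{Tr}(L\rho_\theta)/F_Q$. Inverting gives $\theta=\sum_{j\ge1}a_ju^j$, with $a_1=1$ and $|a_j|\le C^j$. Throughout, $C$ denotes constants independent of $m$. The truncation $T_k=\sum_{j\le k}a_ju^j$ is thus the mean of an observable $X_k$ with

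$$
\operatorname{Tr}\rho^{\otimes m}X_k^2\le\sum_{j=1}^k\frac{a_j^2}{F_Q^j\binom mj}=\frac1{mF_Q}+O(m^{-2}).\tag{3}
$$

This holds uniformly for $1\le k\le\kappa_0m$, for some small $\kappa_0>0$. Indeed, $\binom mj\ge(m/j)^j$ bounds the term with $j\ge2$ by $(Cj/m)^2(C\kappa_0)^{j-2}$.

### C. Algebraic models

We call the model *algebraic* if the states $\rho_\theta$ lie on an irreducible algebraic curve $\mathcal C$ in the projective space of complex $N\times N$ matrices. This holds whenever the matrix elements are rational functions of one quantity, such as $e^{i\theta}$ or $e^{-\theta}$. Examples include:

- phase estimation with an integer-spaced generator, under any phase-independent noise;
- thermometry with commensurate energy levels;
- the qubit model of Ref. [5].

We assume that $\rho$ is a nonsingular point of $\mathcal C$. This excludes at most finitely many states.

Let $S$ be the normalization of $\mathcal C$. It is a compact Riemann surface, and in the examples above it is the Riemann sphere. The working point is a point $o\in S$, near which $\theta$ is a complex coordinate. The family $\rho_\theta$ continues to a meromorphic matrix function $R(z)$ on $S$, of unit trace, which equals $\rho$ only at $o$. Its poles, counted with multiplicity, form a divisor $P$ whose degree $d$ is the degree of $\mathcal C$. Every mean continues to $f_X(z)=\operatorname{Tr}XR(z)^{\otimes m}$.

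A holomorphic function $h$ on an open set $V\subset S\setminus P$ is a *function of the state* if, for every matrix $A$, some function $H$ holomorphic near $A$ satisfies $h=H\circ R$ near all points of $V\cap R^{-1}(A)$. This is automatic when $\mathcal C$ is smooth. At a simple self-crossing it says that $h$ takes the same value on both branches.

## III. Conditions for the existence of efficient estimators

### A. Existence

Let $N_m=\binom{m+N^2-1}{m}$.

**Result 1.** *An estimator of order $n$ exists if and only if the first derivative of $\rho_\theta^{\otimes m}$ at $0$ is not a real linear combination of the derivatives of orders $2,\dots,n$. For full-rank $\rho$, and Taylor coefficients outside a proper algebraic set, this happens exactly when $n\le N_m-1$.*

The criterion is that of Ref. [5] applied to $m$ copies, and the count is proved in Appendix A.

For one copy the last order is $N^2-1$. The value $N(N+1)/2-1$ given in Ref. [5] is the count for real symmetric states, and it fails in general. For instance, the qubit with Bloch vector $(\theta+\theta^3,\theta^2,\theta^3)$ has $B_{2,1}=1$, attained by $\sigma_x$, and $B_{3,1}=2$, attained by $\sigma_x-\sigma_z$.

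For an algebraic model, estimators exist for all $n\le dm-O(1)$ (Appendix B). We now determine their cost.

### B. Collective measurements

Let $\rho$ have full rank, with eigenvalues $p_i$. In its eigenbasis define

$$
|A|_s^2=\sum_{ij}\frac{|A_{ij}|^2}{p_i^sp_j^{1-s}},\qquad
\Phi(A)=\min_{0\le s\le1}\ln|A|_s^2,\qquad \varphi(z)=\Phi(R(z)).\tag{4}
$$

These norms underlie the quantum $\chi^2$ divergences of Ref. [16]. Since $|R|_s^2=1+|R-\rho|_s^2$, the function $\varphi$ is positive except at $o$. For $0<\alpha<d$ define the envelope

$$
\varphi_\alpha=\sup\{w:\ w\text{ subharmonic on }S\setminus P,\ \ w\le\varphi,\ \ w\le\alpha\ln|\theta|^2+O(1)\text{ near }o\}.\tag{5}
$$

Let $D(\alpha,\lambda)$ be the connected component of $\{\varphi_\alpha<\lambda\}$ that contains $o$. Set

$$
\lambda(\alpha)=\sup\{\lambda:\ \theta\text{ continues to a function of the state on }D(\alpha,\lambda)\},\tag{6}
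$$

and $\alpha_*=\sup\{\alpha\in(0,d):\lambda(\alpha)>0\}$. All these quantities refer to a single copy.

**Result 2.** *Consider an algebraic model with full-rank $\rho$.*

*(i) For $0<\alpha<d$,*

$$
\limsup_{m\to\infty}\frac1m\ln B_{\lfloor\alpha m\rfloor,m}=\max\{0,-\lambda(\alpha)\}.\tag{7}
$$

*The limit exists if $d\theta$ extends to a meromorphic differential on $S$, as it does for unitary encoding with an integer-spaced generator.*

*(ii) The threshold $\alpha_*$ is positive. For $\alpha<\alpha_*$,*

$$
B_{n,m}=\frac1{mF_Q}+O(m^{-2})\quad\text{uniformly in }1\le n\le\alpha m.\tag{8}
$$

*For $\alpha_*<\alpha<d$, the exponent (7) is strictly positive.*

*(iii) For $\alpha>d$, the bound $B_{\lfloor\alpha m\rfloor,m}$ is infinite for infinitely many $m$, unless some finite number of copies admits an exactly unbiased estimator.*

The proof is in Appendix C. Its mechanism is that means of order $\alpha m$ with variance $e^{cm}$ must converge to $\theta$ on the complex region $D(\alpha,-c)$. They are single-valued, so that region cannot contain, for example, a loop along which a phase advances by $2\pi$. The result says that analytic continuation is the only obstruction.

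Rank-deficient states are also covered. If $\rho_\theta$ stays inside the support of $\rho$, we restrict to that support and apply Result 2. Otherwise Eq. (8) holds for all $n\le dm-O(1)$, as shown at the end of Appendix C.

### C. Separable measurements

A POVM is *separable* if each element is a sum of tensor products of positive single-copy operators. This class contains all adaptive copy-by-copy strategies. Let $B^{\rm sep}_{n,m}$ be the least variance at order $n$ within it. We call a model *real* if all $\rho_\theta$ are real matrices in a common basis.

**Result 3.** *Consider a real algebraic model with full-rank $\rho$ and $\alpha_*<d$, in which not all $\rho_\theta$ commute with $\rho$. There is $\alpha_-<\alpha_*$ such that, for $\alpha_-\le\alpha<\alpha_*$, collective measurements achieve Eq. (8) while*

$$
\limsup_{m\to\infty}\frac1m\ln B^{\rm sep}_{\lfloor\alpha m\rfloor,m}>0.\tag{9}
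$$

*If $d\theta$ is meromorphic on $S$, the lower limit is positive as well.*

The proof is in Appendix D. No such gap occurs at low orders, because the observable $X_k$ of Eq. (3) only requires measuring $L$ on each copy.

### D. Illustrative example

Suppose that the state moves along a line, $\rho_\theta=\rho+u(\theta)\rho'$, with $\rho$ of full rank. Let $\varrho$ be the radius of convergence of the inverse series $\theta(u)$. Here $S$ is the $u$-sphere and $d=1$. The minimum in Eq. (4) is at $s=1/2$, so

$$
\varphi=\ln(1+G|u|^2),\qquad G=\sum_{ij}\frac{|\rho'_{ij}|^2}{\sqrt{p_ip_j}}\ \ge\ F_Q.
$$

Let $h_2$ be the binary entropy in nats. The function $\alpha\ln(G|u|^2)+h_2(\alpha)$ is tangent to $\varphi$ from below on the circle $G|u|^2=\alpha/(1-\alpha)$. By the maximum principle, $\varphi_\alpha$ equals this function inside the circle and equals $\varphi$ outside. The sublevel sets are discs, so $\lambda(\alpha)$ is the value of $\varphi_\alpha$ at $|u|=\varrho$. The exponent (7) is then

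$$
\max\{0,\,-h_2(\alpha)-\alpha\ln(G\varrho^2)\}.\tag{10}
$$

For separable measurements the exponent is Eq. (10) with $F_Q$ in place of $G$. The lower bound follows from Eq. (D2). It is attained by measuring $L$ on every copy and applying Eq. (10) to the resulting classical model.

The collective threshold is therefore governed by $G$, and not by the quantum Fisher information. As $\varrho\to0$ the two thresholds behave as $eG\varrho^2$ and $eF_Q\varrho^2$. For a qubit with off-diagonal $\rho'$ we have $G/F_Q=1/(2\sqrt{p_1p_2})$, so their ratio can be arbitrarily large.

## IV. Mach-Zehnder interferometer

Consider $m$ single photons, each sent through an interferometer of visibility $0<r<1$. The state of each is

$$
\rho_\theta=\tfrac12(\mathbb I+r\cos\theta\,\sigma_z+r\sin\theta\,\sigma_x),\qquad F_Q=r^2.
$$

The surface $S$ is the sphere with coordinate $e^{i\theta}$, and $d=2$. For complex $\theta$,

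$$
e^{\varphi}=1+a|\sin\theta|^2+b|1-\cos\theta|^2,\qquad a=\frac{r^2}{\sqrt{1-r^2}},\quad b=\frac{r^2}{1-r^2}.\tag{11}
$$

Let $r_c\approx0.348$ be the solution of $a+r^2=1/4$.

**Result 4.** *Estimators exist exactly for $n\le2m$. For $r>r_c$, $B_{n,m}=1/(mr^2)+O(m^{-2})$ uniformly over all these orders. For $r<r_c$ we have $\alpha_*<2$, so Result 3 applies. For every $r$,*

$$
B^{\rm sep}_{2m,m}\ge\frac1{m^2}\left(\frac{1-r^2}{4r^2}\right)^m.\tag{12}
$$

Thus, for $r_c<r<1/\sqrt5$, collective measurements stay at the QCRB up to the last order at which an estimator exists. At that order separable measurements have exponentially large variance. The value $r\approx0.42$ studied in Ref. [4] lies in this window.

**Existence.** The means are the real trigonometric polynomials of degree at most $m$. The series of $\arcsin(x)/\sqrt{1-x^2}$ at $x=\sin(\theta/2)$ gives

$$
\theta=\sin\theta\sum_{j\ge0}c_j(1-\cos\theta)^j,\qquad c_j=\frac{j!}{(2j+1)!!},\qquad \frac{2^{-j}}{2j+1}\le c_j\le2^{-j}.\tag{13}
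$$

Keeping the terms $j<m$ gives a mean $f$ of order $2m$ but not $2m+1$. It is the only mean of order $2m$, because a nonzero trigonometric polynomial of degree $m$ has at most $2m$ zeros per period, counted with multiplicity.

**The critical visibility.** With $y=\cot(\theta/2)$, define

$$
\mu=\inf\frac{e^\varphi}{|1-\cos\theta|^2}=\min_{y\in\mathbb C}\left[\tfrac14|1+y^2|^2+a|y|^2+b\right].
$$

The minimum is attained at imaginary $y$. Using $b-a^2=r^2$, we find $\mu=a+r^2$ for $a\le1/2$, and $\mu=1/4+b$ otherwise. Hence $4\mu-1$ has the sign of $r-r_c$.

Let $r>r_c$, and split the sum defining $f$ at $k=\lfloor\kappa m\rfloor$, with $\kappa$ small. The observables $\sigma_x/r$ and $\mathbb I-\sigma_z/r$ have means $\sin\theta$ and $1-\cos\theta$, and variances $1/r^2$ and $1/b$. By Eq. (2), the terms $j<k$ are realized with variance at most

$$
\sum_{j<k}\frac{c_j^2}{r^2b^j\binom m{j+1}}=\frac1{mr^2}+O(m^{-2}).
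$$

The remainder $g$ obeys $|g|e^{-m\varphi/2}\le a^{-1/2}\sum_{j\ge k}(4\mu)^{-j/2}$. By Lemma 1 of Appendix B, it is the mean of an observable with exponentially small variance. Adding the two observables proves the claim.

Let $r<r_c$. As $\alpha\uparrow2$, the envelope $\varphi_\alpha$ decreases to $\ln(\mu|1-\cos\theta|^2)$. Indeed, this function is a competitor in Eq. (5) for every $\alpha$. By Eq. (B1) the limit has all its curvature at $o$, so it differs from this function by a constant, which vanishes by the definition of $\mu$.

On the circle of real $\theta$ the limit is at most $\ln4\mu<0$. By Dini's theorem, $\varphi_\alpha<0$ on that circle for $\alpha$ close to $2$. The phase is not single-valued around the circle, so $\lambda(\alpha)<0$.

**Separable measurements.** The coefficient of $e^{im\theta}$ in $f$ is $\operatorname{Tr}XA^{\otimes m}$, where $A=r(\sigma_z-i\sigma_x)/4$. By Eq. (13) its modulus is $2^{-m}c_{m-1}\ge4^{-m}/m$. For $M=\mathbb I+\boldsymbol v\cdot\boldsymbol\sigma$ with $|\boldsymbol v|\le1$,

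$$
\frac{|\operatorname{Tr}MA|^2}{\operatorname{Tr}M\rho}\le\frac{r^2}{4(1+rv_z)}\le\frac b4(1-rv_z)=\operatorname{Tr}MW,\qquad W=\frac b8(\mathbb I-r\sigma_z).
$$

Equation (D1) then gives $16^{-m}/m^2\le B^{\rm sep}_{2m,m}(b/4)^m$, which is Eq. (12).

## V. Conclusions

The existence of a higher-order unbiased estimator does not make it usable. For algebraic models, estimators exist up to order about $dm$, but the QCRB survives only up to order $\alpha_*m$. Between the two, the variance has the positive exponent of Eq. (7). For real noncommuting models with $\alpha_*<d$, collective measurements strictly raise the threshold.

As with any Bhattacharyya bound, these statements concern the variance at the working point. We have not determined the behavior at $\alpha=\alpha_*$ beyond the exponent. For non-algebraic models, such as generators with incommensurate gaps, Eq. (3) still gives a linear range of efficient orders, but the sharp threshold remains open.

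## Appendix A: Proof of Result 1

The condition $f_X(0)=0$ can always be met by adding a multiple of the identity to $X$, which leaves the derivatives of $f_X$ unchanged. The remaining conditions form a real linear system with right-hand side $(1,0,\dots,0)$. Such a system is solvable exactly when its first row is not in the span of the others.

The derivatives of $\rho_\theta^{\otimes m}$ lie in the space of traceless, permutation-invariant Hermitian operators, which has real dimension $N_m-1$. It suffices to show that, generically, the derivatives of orders $1,\dots,N_m-1$ form a basis of this space, and so do those of orders $2,\dots,N_m$. Both conditions say that a polynomial in the Taylor coefficients is nonzero, so one example is enough.

Take $\rho_\theta=\rho+\sum_l(e^{\omega_l\theta}-1)\tau_l$. Here the $\tau_l$ form a basis of the traceless Hermitian matrices, and the $\omega_l>0$ are rationally independent. Then $\rho_\theta^{\otimes m}=\sum_\omega e^{\omega\theta}M_\omega$, with $N_m$ distinct exponents, one of which is zero. The $M_\omega$ are linearly independent, being the symmetrized products of a basis. Both determinants are thus nonzero multiples of a Vandermonde determinant. ∎

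## Appendix B: Analytic tools

### 1. Weights and envelopes

Let $t$ be a local coordinate centered at $x\in S$, and let $k_x$ be the multiplicity of $x$ in $P$. A *weight of degree $j$* is a function $w$ whose local representatives $w+jk_x\ln|t|^2$ are subharmonic. Its *curvature* is the Laplacian of these representatives, normalized so that $\ln|t|^2$ gives a unit point mass. The curvature is a positive measure of mass $jd$.

With $s=\operatorname{Re}\zeta$, the function

$$
\ln|A|_s^2=\ln\sum_{ij}\big|A_{ij}p_i^{-\zeta/2}p_j^{(\zeta-1)/2}\big|^2
$$

is plurisubharmonic in $(A,\zeta)$ and independent of $\operatorname{Im}\zeta$. Kiselman's minimum principle [17] says that the infimum of such a function over a vertical strip is plurisubharmonic in $A$. Hence $\Phi$ is plurisubharmonic, and $\varphi$ is a weight of degree one with continuous representatives.

Fix a smooth area element $dS$. The Poisson equation on $S$ is solvable whenever the total masses agree. So any positive measure of mass $jd$, made of finitely many atoms and a multiple of $dS$, is the curvature of a weight $\psi\le j\varphi$, with $\psi-j\varphi$ continuous away from the atoms. Taking $j=1$ and one atom $\alpha\delta_o$ gives a competitor in Eq. (5).

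By the maximum principle, every competitor satisfies

$$
w\le\alpha\ln|\theta/r_0|^2+\max_{|\theta|=r_0}\varphi\tag{B1}
$$

on a fixed small disc $|\theta|\le r_0$. The upper semicontinuous regularization of $\varphi_\alpha$ is therefore a competitor, and so equals $\varphi_\alpha$. We obtain the following properties.

- The envelope is a weight of degree one. It equals $\alpha\ln|\theta|^2+O(1)$ near $o$, and $\varphi_\alpha-\varphi$ is bounded away from $o$. In particular, $\lambda(\alpha)>-\infty$.
- It has no curvature on the open set $\{\varphi_\alpha-\varphi<0\}\setminus\{o\}$. Otherwise harmonic replacement on a small disc would increase it.
- The difference $\varphi_\alpha-\varphi$ is continuous on $S\setminus\{o\}$. This follows from the previous property, because a potential that is continuous on the support of its measure is continuous [18, Thm. 3.1.3].
- It is nonincreasing and concave in $\alpha$, since competitors can be averaged. It is therefore continuous in $\alpha$, uniformly outside any neighborhood of $o$.

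We also need an auxiliary weight. Fix $\alpha<d$ and an effective divisor $E$ not containing $o$. For large $j$ there is a weight $\psi\le j\varphi$ of degree $j$ with curvature

$$
(\alpha j+1)\delta_o+E+\beta_j\,dS,\qquad \beta_j\to\infty\ \text{ as } j\to\infty.\tag{B2}
$$

### 2. Which functions are means

We identify meromorphic functions whose poles are bounded by $mP$ with sections of $\mathcal O(mP)$. Two standard facts about curves will be used [19].

First, there is an effective divisor $K$ on $S$, the conductor, supported on the points above the singularities of $\mathcal C$. Germs that vanish on $K$ descend to regular germs on $\mathcal C$. Being a function of the state is therefore a linear condition on finitely many Taylor coefficients at the points of $K$, and it is preserved by locally uniform limits.

Second, for large $m$, every section of $\mathcal O_{\mathcal C}(m)$ is the restriction of a homogeneous polynomial of degree $m$.

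Together these give the following criterion for large $m$. Suppose that a section $g$ of $\mathcal O(mP)$ is a function of the state on $S\setminus P$, and vanishes on $K$ at the points of $P$. Then $g=\operatorname{Tr}YR^{\otimes m}$ for some operator $Y$, not necessarily Hermitian. We call functions of this form *complex means*. For real $\theta$, the Hermitian part of $Y$ has mean $\operatorname{Re}g$.

By the Riemann-Roch theorem, sections of $\mathcal O(mP-K)$ realize every Taylor polynomial of degree $n$ at $o$ as soon as $dm-\deg K-n-1>2\operatorname{genus}(S)-2$. Hence every real Taylor polynomial of degree $n\le dm-O(1)$ is realized by an observable.

### 3. Variance and the size of the mean

**Lemma 1.** *Every Hermitian $X$ satisfies*

$$
|f_X|^2\le e^{m\varphi}\operatorname{Tr}\rho^{\otimes m}X^2.\tag{B3}
$$

*Conversely, let $\varepsilon>0$ and let $m$ be large enough, depending on $\varepsilon$. For every complex mean $g$ there is a Hermitian $X$ with $f_X=\operatorname{Re}g$ for real $\theta$, and*

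$$
\operatorname{Tr}\rho^{\otimes m}X^2\le e^{\varepsilon m}\sup_S|g|^2e^{-m\varphi}.\tag{B4}
$$

*Proof.* Let $p_I$ be the eigenvalues of $\rho^{\otimes m}$. The norm dual to the $m$-fold tensor power of $|\cdot|_s$ is

$$
\|Y\|_s^2=\sum_{IJ}|Y_{JI}|^2p_I^sp_J^{1-s}.
$$

For Hermitian $X$, the inequality $p_I^sp_J^{1-s}\le sp_I+(1-s)p_J$ gives $\|X\|_s^2\le\operatorname{Tr}\rho^{\otimes m}X^2$. Since $|f_X|\le\|X\|_s|R|_s^m$ for every $s$, Eq. (B3) follows.

For the converse, write $g=q\circ R$ with $q$ homogeneous of degree $m$, and put $\Lambda=\sup|g|^2e^{-m\varphi}$. The domain $\Omega=\{A:\Phi(A)<0\}$ is bounded, balanced and pseudoconvex. Let $\hat{\mathcal C}$ be the cone over $\mathcal C$. Then $|q|^2\le\Lambda$ on $\hat{\mathcal C}\cap\Omega$.

We now argue as in Ref. [15]. By Cartan's theorem B, restriction from $\Omega$ to $\hat{\mathcal C}\cap\Omega$ is a surjection between Fréchet spaces of holomorphic functions. By the open mapping theorem, the restriction of $q$ has an extension whose squared modulus on the compact set $\{\Phi\le-\varepsilon/2\}$ is at most $C_\varepsilon\Lambda$. The constant $C_\varepsilon$ does not depend on $q$ or $m$.

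The homogeneous part $Q$ of degree $m$ of this extension is obtained by averaging over phases, so it obeys the same bound. It agrees with $q$ on the cone. By homogeneity,

$$
|Q(A)|^2\le C_\varepsilon\Lambda\,e^{\varepsilon m/2}e^{m\Phi(A)}\quad\text{for all }A.
$$

Write $Q(A)=\operatorname{Tr}YA^{\otimes m}$ with $Y$ permutation invariant. By Schur's lemma, the average of $|Q|^2$ over the sphere $|A|_s=1$ is $\|Y\|_s^2/N_m$. On that sphere $\Phi\le0$, so $\|Y\|_s^2\le N_mC_\varepsilon\Lambda e^{\varepsilon m/2}$ for every $s$.

Finally, $X=(Y+Y^\dagger)/2$ satisfies $\operatorname{Tr}\rho^{\otimes m}X^2\le\max\{\|Y\|_0^2,\|Y\|_1^2\}$. Since $N_m$ is polynomial in $m$, Eq. (B4) follows. ∎

### 4. Decay of functions that vanish to high order

For an effective divisor $E$ not containing $o$, fix a continuous function $\gamma_E$ on $S$. We take it positive off $E$, and comparable to $|t|^{2l}$ at a point of $E$ of multiplicity $l$.

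**Lemma 2.** *For infinitely many $m$, let $g_m$ be a meromorphic function on $S$ that vanishes at $o$ to order at least $\alpha m-1$ and satisfies $\gamma_E|g_m|^2\le Ce^{m(\varphi+c)}$. Then $g_m\to0$ exponentially fast, uniformly on compact subsets of $\{\varphi_\alpha<-c\}\setminus(E\cup\{o\})$.*

*Proof.* Take $\psi$ as in Eq. (B2), so that $\psi\le j\varphi+\ln\gamma_E+O(1)$. If $g_m\not\equiv0$, then for a suitable constant $C'$ the function

$$
\frac{\ln|g_m|^2+\psi-mc-C'}{m+j}
$$

is a weight of degree one lying below $\varphi$. Its atom at $o$ is at least $\alpha$, so it is at most $\varphi_\alpha$. Thus $\ln|g_m|^2\le m(\varphi_\alpha+c)+j\varphi_\alpha-\psi+C'$. ∎

## Appendix C: Proof of Result 2

Write $n=\lfloor\alpha m\rfloor$. Let $f_m$ be the mean of an optimal estimator of order $n$, when one exists.

### 1. Lower bound

Suppose that $B_{n,m}\le e^{cm}$ for all large $m$, with $c>0$. By Eq. (B3), $|f_m|^2\le e^{m(\varphi+c)}$. The differences $f_{m+1}-f_m$ vanish at $o$ to order greater than $\alpha m$, so they satisfy Lemma 2 with $E=P$.

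Hence $f_m$ converges locally uniformly on $D(\alpha,-c)$, the point $o$ being covered by the maximum principle. The limit is a function of the state, and its Taylor series at $o$ is $\theta$. Therefore $\lambda(\alpha)\ge-c$. Together with $B_{n,m}\ge1/(mF_Q)$, this proves the inequality $\ge$ in Eq. (7).

Now let $d\theta$ be meromorphic, and assume $B_{n,m}\le e^{cm}$ only along a subsequence. The function $g_m=df_m/d\theta-1$ vanishes at $o$ to order at least $n$. Apply Cauchy's estimate to the local representatives of $f_m$, on discs where those of $\varphi$ vary by less than $\varepsilon/2$. This gives

$$
\gamma_E|g_m|^2\le Ce^{m(\varphi+c+\varepsilon)},
$$

where $E$ is $P$ plus the divisor of zeros of $d\theta$.

By Lemma 2 and the maximum principle, the holomorphic forms $df_m$ converge locally uniformly on $D(\alpha,-c-\varepsilon)$. Since $f_m(o)=0$, so do the $f_m$. As before, $\lambda(\alpha)\ge-c-\varepsilon$. The lower limit thus obeys the same bound.

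For part (iii), let $\alpha>d$ and suppose that $f_m$ exists for all large $m$. The function $f_{m+1}-f_m$ has more than $\alpha m$ zeros and at most $d(m+1)$ poles, so it eventually vanishes identically. Then $f_m$ is independent of $m$ and equals $\theta$.

### 2. Upper bound

We use the Hörmander-Demailly estimate [20, Thm. 5.1] in the following form. There is a constant $\beta_S$, depending only on $(S,dS)$, with this property. Let $w$ be a weight of degree $m$ with curvature at least $\beta_S\,dS$, and let $\eta$ be a smooth $(0,1)$-form with values in $\mathcal O(mP)$. Then $\bar\partial v=\eta$ has a solution with

$$
\int|v|^2e^{-w}dS\le\int|\eta|^2e^{-w}dS,\tag{C1}
$$

provided the right-hand side is finite.

**Step 1: the target function.** Fix $\lambda_1<\lambda_2<\lambda(\alpha)$, where $\lambda_2$ is not a value of $\varphi_\alpha$ on $K\setminus P$. Let $V$ be the union of $\{\varphi_\alpha<\lambda_2\}$ and of small discs, disjoint from this set and from $P$, around the remaining points of $K\setminus P$.

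On $D=D(\alpha,\lambda_2)$ the parameter $\theta$ is a function of the state. By Hermite interpolation at the finitely many singular points, there is a polynomial $q$ such that $\theta-q\circ R$ vanishes on $K$ within $D$. Define $h=\theta$ on $D$ and $h=q\circ R$ on $V\setminus D$. Then $h$ is a function of the state on $V$.

Choose a smooth function $\chi$ with compact support in $V$, equal to one near the compact set $\{\varphi_\alpha\le\lambda_1\}\cup(K\setminus P)$.

**Step 2: subtracting the low orders.** Let $k=\lfloor\kappa m\rfloor$ with $0<\kappa\le\kappa_0$. The function $T_k$ of Sec. II B is a polynomial in $R$. On a fixed small neighborhood of $o$ we have $|h-T_k|\le C2^{-k}$. Outside that neighborhood, $\varphi\ge c_0>0$. On the support of $\chi$ we have $|h-T_k|^2\le C^k$. Hence

$$
\sup|\chi(h-T_k)|^2e^{-m\varphi}\le C4^{-k}+C^ke^{-c_0m}.\tag{C2}
$$

**Step 3: restoring holomorphy.** Take $\psi$ from Eq. (B2) with $E=K$, and fix $j$ so that $\beta_j\ge\beta_S$. Put

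$$
w=(m-j)\varphi_\alpha+\psi\le m\varphi,\qquad\eta=(h-T_k)\bar\partial\chi.
$$

The support of $\eta$ avoids $o$, $K$ and $P$, and $\varphi_\alpha>\lambda_1$ on it. Equation (C1) gives a solution $v$ with

$$
\int|v|^2e^{-m\varphi}dS\le\int|v|^2e^{-w}dS\le C^ke^{-\lambda_1m}.\tag{C3}
$$

The section $v$ is holomorphic near $o$ and $K$. The curvature of $w$ has an atom $\alpha m+1$ at $o$ and contains $K$. Finiteness of the integral therefore forces $v$ to vanish at $o$ to order greater than $\alpha m$, and to vanish on $K$.

It follows that $g=\chi(h-T_k)-v$ is a holomorphic section of $\mathcal O(mP)$ that meets the criterion of Appendix B 2. So $g$ is a complex mean, and $T_k+g=\theta+O(\theta^{n+1})$.

**Step 4: the estimator.** The sub-mean-value inequality on small discs gives

$$
\sup|g|^2e^{-m\varphi}\le e^{\varepsilon m}\int|g|^2e^{-m\varphi}dS
$$

for large $m$. Apply Lemma 1 to $g$ and add the resulting observable to $X_k$. The sum has order $n$, because $\theta-T_k$ is real for real $\theta$. Equations (3), (C2) and (C3) and the triangle inequality give, for every $\varepsilon>0$ and all large $m$,

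$$
\sqrt{B_{n,m}}\le\sqrt{\frac1{mF_Q}+O(m^{-2})}+e^{2\varepsilon m}\sqrt{4^{-k}+C^ke^{-m\min(c_0,\lambda_1)}}.\tag{C4}
$$

Here $C$ and $c_0$ do not depend on $\kappa$ or $\varepsilon$.

Letting $\varepsilon,\kappa\to0$ and then $\lambda_1\to\lambda(\alpha)$ proves the inequality $\le$ in Eq. (7). This completes part (i).

If $\lambda(\alpha)>0$, choose $\lambda_1>0$, then $\kappa$ small, and then $\varepsilon$ small. The last term of Eq. (C4) is then exponentially small. Monotonicity in $n$ gives Eq. (8).

### 3. Sharpness of the threshold

We claim that $\lambda(\alpha)\ge0$ implies $\lambda(\tau\alpha)>0$ for all $0<\tau<1$.

The function $\tau\varphi_\alpha+(1-\tau)\varphi$ is a competitor for $\tau\alpha$, so it is at most $\varphi_{\tau\alpha}$. Choose a neighborhood of $o$ on which $\varphi_\alpha<-1$, and let $\varphi\ge c_1>0$ outside it. With $\delta=(1-\tau)c_1/2$ we obtain

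$$
\{\varphi_{\tau\alpha}<\delta\}\subset\{\varphi_\alpha<-\min(1,\delta)\}.
$$

Hence $\lambda(\tau\alpha)\ge\delta$, which proves the claim.

It follows that $\lambda>0$ on $(0,\alpha_*)$ and $\lambda<0$ on $(\alpha_*,d)$. By Eqs. (3) and (7), $\lambda(\alpha)\ge0$ for small $\alpha$, so $\alpha_*>0$. This completes part (ii). ∎

### 4. States that leave the support

Let $\Pi$ project onto $\ker\rho$, and suppose that $\ell(\theta)=\operatorname{Tr}\Pi\rho_\theta$ is not identically zero. It then vanishes at $0$ to a finite order $k\ge2$, and $(\theta-T_{k-1})/\ell$ is analytic.

By Appendix B 2, for $n\le dm-O(1)$ some observable $Z$ on $m-1$ copies has a mean that agrees with this function to order $n$. Then $X_{k-1}+\Pi\otimes Z$ has order $n$. Since $(\Pi\otimes Z)\rho^{\otimes m}=0$, its variance is that of $X_{k-1}$, which is bounded in Eq. (3). ∎

## Appendix D: Proof of Result 3

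### 1. A bound for separable measurements

Suppose that a matrix $A$ and an operator $W\ge0$ satisfy $|\operatorname{Tr}MA|^2\le\operatorname{Tr}M\rho\,\operatorname{Tr}MW$ for all $M\ge0$. Refine a separable POVM so that its elements are products. For an estimator with mean zero and variance $\mathcal V$ at the working point, the Cauchy-Schwarz inequality gives

$$
|\operatorname{Tr}XA^{\otimes m}|^2\le\mathcal V\sum_x\frac{|\operatorname{Tr}\Pi_xA^{\otimes m}|^2}{\operatorname{Tr}\Pi_x\rho^{\otimes m}}\le\mathcal V\sum_x\operatorname{Tr}\Pi_xW^{\otimes m}=\mathcal V(\operatorname{Tr}W)^m.\tag{D1}
$$

Write $A=A_1+iA_2$ with $A_l$ Hermitian, and let $L_l$ solve $A_l=(\rho L_l+L_l\rho)/2$. Then

$$
(\operatorname{Tr}MA_l)^2\le|\operatorname{Tr}M\rho L_l|^2\le\operatorname{Tr}M\rho\,\operatorname{Tr}ML_l\rho L_l.
$$

So $W=L_1\rho L_1+L_2\rho L_2$ is allowed. Taking $A=R(z)$ gives

$$
|f_X|^2\le\mathcal Ve^{m\tilde\varphi},\qquad\tilde\varphi=\ln\sum_{ij}\frac{2|R_{ij}|^2}{p_i+p_j}.\tag{D2}
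$$

The function $\tilde\varphi$ is a nonnegative weight of degree one with continuous representatives. Define $\tilde\varphi_\alpha$ and $\tilde\lambda(\alpha)$ from it by Eqs. (5) and (6). Appendix C 1 applies unchanged, with Eq. (D2) replacing Eq. (B3). The upper limit in Eq. (9) is therefore at least $-\tilde\lambda(\alpha)$. So is the lower limit, if $d\theta$ is meromorphic.

### 2. Strict comparison of the envelopes

For a real model, $R(z)$ is symmetric in a real eigenbasis of $\rho$, so the minimum in Eq. (4) is at $s=1/2$. The inequality between arithmetic and geometric means gives $\tilde\varphi\le\varphi$. The continuous function $\varphi-\tilde\varphi$ on $S$ vanishes only where the corresponding point of $\mathcal C$ commutes with $\rho$. By hypothesis, these points form a finite set $\mathcal Z$.

We claim that $\tilde\varphi_\alpha-\varphi_\alpha<0$ on every component $\mathcal U$ of $\{\varphi_\alpha-\varphi<0\}\setminus\{o\}$. On $\mathcal U$ this difference is subharmonic and nonpositive, so it is either strictly negative or identically zero.

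Suppose that it is zero. At any boundary point of $\mathcal U$ other than $o$, continuity gives $\tilde\varphi\ge\tilde\varphi_\alpha=\varphi_\alpha=\varphi$, so that point lies in $\mathcal Z$. Thus $\mathcal U$ has finite boundary, and hence finite complement. The curvature of $\varphi_\alpha$ then consists of atoms alone. Its only atom is $\alpha\delta_o$, whereas its mass is $d>\alpha$. This contradiction proves the claim.

### 3. Strict comparison of the thresholds

Take $\alpha=\alpha_*<d$. By Eq. (B1), there is an open neighborhood $U$ of $o$ on which $\tilde\varphi_{\alpha'}<-1$ for all $\alpha'\ge\alpha/2$.

On the compact set $\{\varphi_\alpha\le0\}\setminus U$ we have $\varphi_\alpha<\varphi$. The claim above then gives $\tilde\varphi_\alpha<0$ there. By compactness, there is $\delta\in(0,1)$ such that $\tilde\varphi_\alpha<-2\delta$ on $\{\varphi_\alpha\le2\delta\}\setminus U$.

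Both envelopes are continuous in $\alpha$, uniformly outside $U$. We can therefore choose $\alpha_-<\alpha_*<\alpha_+<d$ with

$$
\{\varphi_{\alpha_+}<\delta\}\subset\{\tilde\varphi_{\alpha_-}<-\delta\}.
$$

If $\tilde\lambda(\alpha_-)>-\delta$, this inclusion gives $\lambda(\alpha_+)\ge\delta$, which contradicts $\alpha_+>\alpha_*$. Hence $\tilde\lambda(\alpha_-)\le-\delta$. This proves Eq. (9) at $\alpha_-$, and monotonicity in $n$ extends it to larger $\alpha$. ∎
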